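\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\eps}{\varepsilon}

\title{The stabilization threshold for signotopes with few plus signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signotopes of rank $r$ on $n$ elements encode a class of pseudohyperplane arrangements and form the higher Bruhat order.
Bergold, Egeling, and Hoang showed that, for fixed $d=n-r$, the part of this order with at most $p$ plus signs does not depend on $n$ as long as $p\le r$.
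We determine, up to a constant factor, how far this extends if a vanishing fraction of the signotopes may be discarded.
For every fixed $d\ge2$, the threshold is $p\asymp(r/\log r)^d$, while the top level is of order $r^d$.
Below the threshold, the size of a level is asymptotically independent of $n$.
On the logarithmic scale, the number of signotopes with at most $p$ plus signs is asymptotically independent of $n$ for all $p=o(r^d)$.
\end{abstract}

\maketitle

\section{Introduction}

Counting arrangements of pseudolines and pseudohyperplanes is an old problem in discrete geometry.
Signotopes describe a large class of these arrangements by sign patterns~\cite{FW}.
They are the elements of the higher Bruhat orders of Manin and Schechtman~\cite{MS}, and Ziegler~\cite{Z} identified them with one-element extensions of cyclic arrangements.
Bounds on their total number are due to Balko~\cite{Balko}, Chau~\cite{Chau}, and Poliakova~\cite{Pol}, among others.
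This paper concerns the number and the order structure of the signotopes up to a given level.

An \emph{$r$-signotope} on $[n]=\{1,\dots,n\}$ is a map $\sigma\colon\binom{[n]}{r}\to\{+,-\}$ such that, for all $X=\{x_1<\dots<x_{r+1}\}\subseteq[n]$, the sequence $\sigma(X\setminus\{x_1\}),\dots,\sigma(X\setminus\{x_{r+1}\})$ changes sign at most once.
A \emph{single step} passes from one signotope to another by turning one $-$ into a $+$.
The \emph{higher Bruhat order} $B(n,r)$ is the order on the $r$-signotopes generated by single steps.
Its only minimal element is the signotope without plus signs~\cite{MS,Z}.
We write $\calS_p(n,r)$ and $\calS_{\le p}(n,r)$ for the signotopes with exactly $p$ and with at most $p$ plus signs.

Bergold, Egeling, and Hoang~\cite[Theorem~1]{BEH} proved that the posets $\calS_{\le p}(n,r)$ and $\calS_{\le p}(\tn,\tr)$ are isomorphic if $n-r=\tn-\tr=d$ and $p\le\min\{r,\tr\}$.
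In this range, $|\calS_p(n,r)|$ is therefore a number $P_{d,p}$ that does not depend on $n$, called the \emph{plus count}.
Their theorem covers $r+1$ of the $\binom nd+1$ levels.
An exact isomorphism cannot cover more: they show this for $r=1$, and Lemma~\ref{lem:chain} below shows it for all $r\ge d+2$.

We show that almost all of the isomorphism survives to within a polylogarithmic factor of the top level, and we find the point where it breaks down.
An \emph{order ideal} of a poset is a downward closed subset.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are constants $c,C>0$ such that the following holds whenever $n-r=\tn-\tr=d$, $C\le r\le\tr$, and $p\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $p\le c\,(r/\log r)^d$, then $\calS_{\le p}(n,r)$ and $\calS_{\le p}(\tn,\tr)$ have isomorphic order ideals, each of which contains all but a fraction $\exp(-c\,r/p^{1/d})$ of its poset.
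\item If $C\,(r/\log r)^d\le p\le\tr$, then every order ideal of $\calS_{\le p}(\tn,\tr)$ that is isomorphic to an order ideal of $B(n,r)$ contains at most a fraction $\exp(-c\,p^{1/4})$ of $\calS_{\le p}(\tn,\tr)$.
\end{enumerate}
\end{theorem}

The fraction in (a) is at most $r^{-c'}$ for a constant $c'>0$.
The isomorphism in (a) is given by the same shift of elements as in~\cite{BEH}, whereas (b) excludes every isomorphism.
For single levels we obtain the following.

\begin{corollary}\label{cor:level}
For every $d\ge2$ there is $c>0$ such that, for $r=n-d\ge2$ and $1\le p\le c\,(r/\log r)^d$,
\[
\bigl||\calS_p(n,r)|-P_{d,p}\bigr|\le \exp(-c\,r/p^{1/d})\,P_{d,p}.
\]
\end{corollary}

In Ziegler's geometric model, $|\calS_p(n,r)|$ counts the one-element extensions of the cyclic arrangement of $n$ hyperplanes in $\mathbb{R}^d$ with $p$ points on the positive side.
So this number is asymptotically independent of $n$ for $p$ up to order $(n/\log n)^d$.
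On the logarithmic scale we can go further.

\begin{theorem}\label{thm:log}
Fix $d=n-r\ge2$. Then $\log|\calS_{\le p}(n,r)|=\Theta(p^{(d-1)/d})$ uniformly for $1\le p\le\binom nd$.
If $p\to\infty$ and $p=o(r^d)$, then $\log|\calS_{\le p}(n,r)|=(1+o(1))\log P_{d,p}$.
\end{theorem}

The plus counts enumerate tuples of generalized Ferrers diagrams~\cite{BEH}, and the threshold comes from the side length $p^{1/d}\log p$ of a typical diagram.
This scale is known for ordinary partitions by Erd\H{o}s and Lehner~\cite{EL}, and for plane partitions by Mutafchiev~\cite{Mut} and Pittel~\cite{Pit}.
Those proofs rest on product formulas, which are not available in higher dimensions.
There, the order of the logarithm of the number of partitions was found by Bhatia, Prasad, and Arora~\cite{BPA}; see also~\cite{Yel}.
We need finer information, namely ratios of nearby counts, and we obtain it by switching arguments.

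Section~\ref{sec:overview} outlines the proof of Theorem~\ref{thm:main}, and Sections~\ref{sec:stable}--\ref{sec:proof} carry it out.
Section~\ref{sec:count} proves Corollary~\ref{cor:level} and Theorem~\ref{thm:log}.

\section{Proof overview for Theorem~\ref{thm:main}}\label{sec:overview}

Throughout, $d\ge2$ is fixed and
\[
L:=p^{1/d}.
\]
The letters $c,C$ denote positive constants that may change from line to line.
They and all implied constants depend only on $d$.
In Sections~\ref{sec:encoding}--\ref{sec:nogap}, $p$ is a real number that is sufficiently large in terms of $d$.

\subsection{Co-signotopes}
As in~\cite{BEH}, we pass to complements.
We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$.
Let $T$ be a family of $k$-subsets of a linearly ordered set $X$. We call these subsets its \emph{members}.

\begin{itemize}
\item A \emph{line} is a $(k-1)$-subset $A$ of $X$. Its \emph{positions} are the elements of $X\setminus A$. The line is $+$ at the position $x$ if $A+x\in T$, and $-$ otherwise.
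\item $T$ is a \emph{$k$-co-signotope} if every line changes sign at most once. Unless stated otherwise, $k=d$.
\item The \emph{restriction} $T|Y$ consists of the members contained in $Y$. The \emph{link} $T/Y$ is the family $\{B\setminus Y: Y\subseteq B\in T\}$ on $X\setminus Y$. Restrictions and links of co-signotopes are co-signotopes.
\item The \emph{degree} $\deg(x)$ is the number of members containing $x$. An element of degree $0$ is \emph{unused}.
\item The \emph{depth} of $x\in[n]$ is $\min\{x,n+1-x\}$.
\end{itemize}

Taking the complements of the $r$-subsets with sign $+$ identifies $\calS_{\le p}(n,r)$ with the poset $\bar\calS_{\le p}(n,d)$ of co-signotopes on $[n]$ with at most $p$ members.
Two facts are used constantly.
If a line has the same sign at two positions, it has this sign between them.
If a line is $+$ at $x$, it is $+$ at all positions on one of the two sides of $x$.

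\subsection{Proof strategy}
If a co-signotope has an unused element, we can insert any number of further unused elements next to it.
Such a co-signotope therefore belongs to a limit object that does not depend on $n$, and we call it \emph{stable} (Section~\ref{sec:stable}).
Let $Q(p)$ be the number of stable co-signotopes with at most $p$ members.

We show that lowering $p$ by $v$ divides $Q(p)$ by roughly $e^{\Theta(v/L)}$ (Section~\ref{sec:growth}).
A class of co-signotopes is thus negligible if each of them can be recovered from a stable co-signotope with $v$ fewer members and much less than $v/L$ additional bits, where $v\gg L\log p$.
Section~\ref{sec:encoding} provides the encodings that we need for this.
In Section~\ref{sec:nogap} we apply this principle to the co-signotopes without an unused element, which gives part (a).

For part (b), we show that a typical stable co-signotope has at least $cL\log p$ members on a single line.
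This produces a long chain that is an order ideal, and $B(n,r)$ has no such ideal.

\section{Structure of co-signotopes with an unused element}\label{sec:stable}

Let $\Omega$ be the ordered set $1<2<3<\dots<-3<-2<-1$.
Its positive elements are \emph{left}, its negative elements are \emph{right}, and the depth of $x\in\Omega$ is $|x|$.
A \emph{stable co-signotope} is a co-signotope on $\Omega$ with finitely many members.
Let $\calQ(p)$ be the set of those with at most $p$ members, ordered by single steps, and let $Q(p)=|\calQ(p)|$.

For $0\le i\le d$, the \emph{orthant} $O_i$ consists of the $d$-subsets of $\Omega$ with exactly $i$ left elements.
To \emph{lower} a set is to replace one of its elements by an element of smaller depth on the same side that is not already in the set.
Lowering generates a partial order on $O_i$.
This order compares the sorted depths on each side componentwise, and its cover relations decrease one depth by one.
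A \emph{diagram} is a finite order ideal of an orthant.
Up to a change of coordinates, these are the $(d,i)$-Ferrers diagrams of~\cite{BEH}, and the next lemma is the description found there.

\begin{lemma}\label{lem:diagrams}
A finite family $T$ of $d$-subsets of $\Omega$ is a stable co-signotope if and only if every $T\cap O_i$ is a diagram and no two consecutive diagrams are both nonempty.
\end{lemma}

\begin{proof}
Every line is $-$ at all positions of large depth.
Hence it changes sign at most once if and only if its $+$ positions are an initial segment of its left positions or a final segment of its right positions.
So $T$ is stable if and only if every $T\cap O_i$ is a diagram and no line is $+$ on both sides.
A line with $j$ left elements has its left positions in $O_{j+1}$ and its right positions in $O_j$.
Conversely, nonempty diagrams in $O_j$ and $O_{j+1}$ contain the minima of these orthants, and the two minima lie on a common line.
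\end{proof}

The \emph{span} of a stable co-signotope is the number of elements that it uses.
Let $\calI(n,p)$ be the set of co-signotopes in $\bar\calS_{\le p}(n,d)$ that have an unused element.

\begin{lemma}\label{lem:embed}
The set $\calI(n,p)$ is an order ideal of $\bar\calS_{\le p}(n,d)$.
It is isomorphic to the order ideal of $\calQ(p)$ formed by the stable co-signotopes of span less than $n$, and the isomorphism preserves the number of members.
\end{lemma}

\begin{proof}
The unused elements of a co-signotope form an interval.
Indeed, if $A+x$ is a member and $t<x<t'$ with $t,t'$ unused, then the line $A$ changes sign twice.
Inserting or deleting unused elements next to an unused element creates no sign change.

Given $T\in\calI(n,p)$, keep the labels of the elements before the unused interval, and relabel each $x$ after it as $x-n-1$.
This gives a stable co-signotope of span less than $n$, and each of these arises exactly once.
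If one co-signotope contains another, then an unused element of the larger is unused in the smaller.
So both sets are order ideals, and the bijection preserves single steps in both directions.
\end{proof}

A co-signotope with $p$ members uses at most $dp$ elements.
Hence $\calQ(p)\cong\bar\calS_{\le p}(N,d)$ for $N>dp$, and $Q(p)=\sum_{k\le p}P_{d,k}$.
We will often regard the elements of $\calQ(p)$ as co-signotopes on $[N]$ for one very large $N$.

\section{Encoding co-signotopes}\label{sec:encoding}

We first show that a co-signotope is determined by the links of a few outer elements.
For partitions, this slicing argument is that of~\cite{BPA}.

\begin{lemma}\label{lem:spread}
Let $T$ be a $k$-co-signotope on $[n]$, and let $s\ge\ell\ge2k$ be integers.
Suppose that all elements of some member have depth greater than $\ell$, and that one of them has depth greater than $s$.
Then $|T|\ge s\ell^{k-1}/(2^kk!)$.
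\end{lemma}

\begin{proof}
The element of depth greater than $s$ can be replaced by at least $s-k\ge s/2$ elements of depth at most $s$ so that the set remains a member.
After that, each of the other elements can in turn be replaced by at least $\ell/2$ elements of depth at most $\ell$.
Each member is produced at most $k!$ times.
\end{proof}

\begin{lemma}\label{lem:links}
Let $1\le k\le d$ and $m\ge1$, and let $n$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item At most $\exp(Cm^{(k-1)/k})$ $k$-co-signotopes on $[n]$ have exactly $m$ members.
\item Let $k\ge2$, $0<\eta\le1$, and $E\subseteq[n]$ with $|E|\le\eta m^{1/k}$. As $T$ ranges over the $k$-co-signotopes with at most $m$ members, the tuple $(T/\{x\})_{x\in E}$ takes at most $\exp(C\eta^{1/k}m^{(k-1)/k})$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ there are at most two co-signotopes of each size.
For $k\ge2$, part (b) implies part (a): by Lemma~\ref{lem:spread}, every member contains an element of depth $O(m^{1/k})$, and these elements can be split into $O(1)$ sets $E$.
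We prove (b) by induction on $k$. Let $a=|E|\ge1$.

Let $k=2$.
For each used $x$, choose an initial or final interval $I_x$ of $[n]$ such that $I_x-x$ is the link of $x$. For unused $x$, let $I_x=\emptyset$.
Then $\sum_x|I_x|\le4m$.
Let $u(y)$ and $u'(y)$ count the initial and the final intervals that contain $y$.
Both functions are monotone, and $\deg(y)$ is $u(y)+u'(y)$ or one less.
So the links of $E$ are determined by $u|_E$, $u'|_E$, and two bits for each element of $E$.
Adding $1,\dots,a$ to the sorted values of $u|_E$ gives $a$ distinct positive integers with sum at most $5m$.
Hence $u|_E$, and likewise $u'|_E$, has at most $(5m)^a/(a!)^2\le(Cm/a^2)^a$ possibilities.
This is at most $\exp(C\sqrt{\eta m})$.

Let $k\ge3$.
The degrees of the elements of $E$ have at most $(m+1)^a$ possibilities, and their sum is at most $km$.
By (a) for $k-1$ and concavity, the links with given degrees have at most
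\[
\exp\bigl(Ca(km/a)^{(k-2)/(k-1)}\bigr)\le\exp\bigl(C\eta^{1/(k-1)}m^{(k-1)/k}\bigr)
\]
possibilities. Since $a\log(m+1)\le C\eta m^{(k-1)/k}$, the claim follows.
\end{proof}

For an integer $\ell\ge d$, the \emph{$\ell$-cube} of $O_i$ consists of the sets in $O_i$ whose elements all have depth at most $\ell$.
A diagram is \emph{$\ell$-fat} if it contains the $\ell$-cube of its orthant.

\begin{corollary}\label{cor:fat}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Each orthant contains at least $\exp(cL^{d-1})$ diagrams with at most $p$ members.
\item If $d\le\ell\le\eta L$ and $\eta\le1/2$, then at most $\exp(C\eta^{1/d}L^{d-1})$ diagrams with at most $p$ members are not $\ell$-fat.
\item There is $\eta_0=\eta_0(d)>0$ such that all but a fraction $\exp(-cL^{d-1})$ of $\calQ(p)$ have a $\lfloor\eta_0L\rfloor$-fat diagram.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) we use the standard antichain construction (see, e.g., \cite{Chau}).
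Take all sets whose depths sum to less than $\lfloor L\rfloor$, together with any subfamily of the at least $cL^{d-1}$ sets whose depths sum to $\lfloor L\rfloor$.
For (b), every member of a diagram that is not $\ell$-fat has an element of depth at most $\ell$, so Lemma~\ref{lem:links}(b) applies.
Part (c) follows from (a) and (b).
\end{proof}

Our second encoding deletes inner elements.
For a co-signotope $T$ on $[n]$, let $V_T(s)$ be the total degree of the elements of depth greater than $s$, and let $D_T(s)=V_T(s-d)-V_T(s)$.

\begin{lemma}[Thinning]\label{lem:thin}
Let $d\le s\le n/2$.
Suppose that $X\subseteq[n]$ contains all elements of depth at most $s$, and at least one of any $R$ consecutive elements.
Then at most $(dR)^w$ co-signotopes $T$ on $[n]$ have a given restriction $T|X$ and satisfy $D_T(s)\le w$.
\end{lemma}

\begin{proof}
We reconstruct $T$ by processing the lines $A$ in increasing order of $|A\setminus X|$.
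When we reach $A$, its signs at the positions in $X$ are known: for $x\in X\setminus A$, the set $A+x$ is contained in $X$ or lies on an earlier line.
These signs determine the whole line, unless they differ at two consecutive known positions with unknown positions in between.
In that case there are at most $dR$ choices for the sign change, since $A$ contains at most $d-1$ elements of $X$.

The line $A$ has a position with depth in $(s-d,s]$ at each end of $[n]$, and all unknown positions lie between these two.
If a choice has to be made, the signs at these two positions differ, so $A$ contributes to $D_T(s)$.
Hence at most $w$ choices are made.
\end{proof}

For $0<\eps\le1$, an integer $s\ge d$ is \emph{$\eps$-slow} for $T$ if $D_T(s)\le\eps V_T(s)/L$.

\begin{observation}\label{ob:slow}
There is an integer $s_\eps=O(\eps^{-1}L\log p)$ such that every $T$ with $|T|\le p$ and $V_T(s_\eps)>0$ has an $\eps$-slow $s\le s_\eps$.
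\end{observation}

Indeed, if none of $d,2d,\dots,jd$ is $\eps$-slow, then $V_T(jd)\le dp\,(1+\eps/L)^{-j}$.

\section{Growth of the number of stable co-signotopes}\label{sec:growth}

For $a\ge1$, consider the following statement.
\begin{equation}\tag{$G_a$}
Q(p-v)\le p^Ce^{-cv/L}Q(p)\quad\text{for all large $p$ and all $v\ge L^a$.}
\end{equation}
We prove $(G_1)$ by a descent on $a$ that alternates between two lemmas.
The first turns growth into a bound on the part of large depth.

\begin{lemma}\label{lem:tail}
Assume $(G_a)$. Then there is $s^*=O(L\log p)$ such that, for every $u\ge2dL^a$, at most $p^Ce^{-cu/L}Q(p)$ co-signotopes $T\in\calQ(p)$ satisfy $V_T(s^*)\ge u$.
\end{lemma}

\begin{proof}
Let $\eps$ be a small constant and $s^*=s_\eps$.
Regard $T$ as a co-signotope on $[N]$.
Choose an $\eps$-slow $s\le s^*$ and put $u'=V_T(s)\ge u$.
Among the elements of depth greater than $s$, delete the even ones or the odd ones, whichever have the larger total degree.
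This removes at least $u'/(2d)$ members and leaves a stable co-signotope.

There are at most $p^C$ choices for $s$, $u'$, and the parity.
By Lemma~\ref{lem:thin} and $(G_a)$, each choice accounts for at most
\[
(2d)^{\eps u'/L}\,Q\bigl(p-u'/(2d)\bigr)\le p^C(2d)^{\eps u'/L}e^{-cu'/L}Q(p)
\]
co-signotopes. The constant $c$ here does not depend on $\eps$, so the lemma follows for small $\eps$.
\end{proof}

The second lemma turns such a bound into growth.
Let $F\subseteq O_i$ be an $(\ell+1)$-fat diagram.
We assume $i\ge1$; for $i=0$, exchange left and right in what follows.
Let $\calB_\ell$ be the set of lines that have exactly $i-1$ left elements and whose elements all have depth at most $\ell$.
Then $c\ell^{d-1}\le|\calB_\ell|\le\ell^{d-1}$.
Order $\calB_\ell$ by lowering, and let $A_\ell$ be its maximum.
Its minimum does not depend on $\ell$ and is called the \emph{axis} of $O_i$.

The \emph{height} $f(A)$ of $A\in\calB_\ell$ is the last position at which $A$ is $+$.
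We have $f(A)>\ell$, and $f$ is order-reversing.
For even $\ell\ge4d$, the \emph{drop of $F$ at scale $\ell$} is $f(A_{\ell/2})-f(A_\ell)$.

\begin{lemma}[Stretching]\label{lem:stretch}
Let $\ell\ge4d$ be even, $H\ge\ell$, and $\ell^{d-1}\le v\le H\ell^{d-1}$.
Then at most $p^Ce^{-cv/H}Q(p+v)$ co-signotopes in $\calQ(p)$ have an $(\ell+1)$-fat diagram whose drop at scale $\ell$ is at most $H$.
\end{lemma}

\begin{proof}
Let $T$ be such a co-signotope, and fix such a diagram $F\subseteq O_i$ of $T$.
Put $h=\lfloor v/\ell^{d-1}\rfloor$, so that $1\le h\le H$.
For $A\in\calB_\ell$, let $\varphi(A)$ be $f(A)$ minus the sum of the depths in $A$.
The function $\varphi$ is strictly order-reversing.

At least $c\ell^{d-1}$ lines of $\calB_\ell$ lie between $A_{\ell/2}$ and $A_\ell$.
On them, $\varphi$ takes its values in an interval of length at most $(d+1)H$.
So there is a value $z$ of $\varphi$ such that $\varphi(A)\in[z,z+h)$ for at least $c\ell^{d-1}h/H\ge cv/H$ lines $A\in\calB_\ell$.
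For each line with this property choose a bit $\xi(A)$ freely, and set
\[
g(A)=\begin{cases}
0&\text{if }\varphi(A)<z,\\
\varphi(A)-z+\xi(A)&\text{if }z\le\varphi(A)<z+h,\\
h&\text{if }\varphi(A)\ge z+h.
\end{cases}
\]
As $\varphi$ is strictly order-reversing, $g$ is order-reversing.

Add to $F$ all sets $A+x$ with $A\in\calB_\ell$ and $f(A)<x\le f(A)+g(A)$.
The result is a diagram.
Indeed, decreasing $x$ by one gives a set on the same line, and lowering $A$ does not decrease $f+g$.
We added at most $h\ell^{d-1}\le v$ members, so by Lemma~\ref{lem:diagrams} the new family lies in $\calQ(p+v)$.

The new heights are $f+g$.
In the three cases above, $\varphi+g-z$ is negative, equal to $2(\varphi-z)+\xi\in[0,2h)$, and at least $2h$, respectively.
Hence the new family, together with $i$ and $z$, determines both $T$ and $\xi$.
There are at most $p^C$ pairs $(i,z)$, and each $T$ has at least $2^{cv/H}$ choices of $\xi$.
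\end{proof}

\begin{lemma}\label{lem:lower}
There is $\gamma=\gamma(d)>0$ such that $Q(p-v)\le p^Ce^{-\gamma v/L}Q(p)$ for all $v\ge0$.
\end{lemma}

\begin{proof}
For $v\le L$ this holds because $Q$ is monotone. So it suffices to prove $(G_1)$.

We start with $(G_{d-1})$.
Let $\ell$ be the largest even integer with $\ell+1\le\eta_0L$.
By Corollary~\ref{cor:fat}(c), at least half of $\calQ(p)$ have an $(\ell+1)$-fat diagram.
Such a diagram contains $A+x$ whenever $A\in\calB_{\ell/2}$ and $\ell<x\le f(A_{\ell/2})$.
Its drop at scale $\ell$ is therefore at most $p/|\calB_{\ell/2}|=O(L)$.
Apply Lemma~\ref{lem:stretch} with $H=CL$, where $C$ is so large that also $H\ell^{d-1}\ge p$.
We obtain
\begin{equation}\label{eq:up}
Q(p)\le p^Ce^{-cv/L}Q(p+v)
\end{equation}
for $L^{d-1}\le v\le p$.
Substituting $p-v$ for $p$ gives $(G_{d-1})$ for $v\le p/2$.
For larger $v$, it follows from monotonicity after halving $c$.

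Now assume $(G_a)$, where $3/2\le a\le d-1$. We prove $(G_{a-1/2})$.
By Lemma~\ref{lem:tail} and Corollary~\ref{cor:fat}(c), at least half of the $T\in\calQ(p)$ satisfy $V_T(s^*)<2dL^a$ and have a $\lfloor\eta_0L\rfloor$-fat diagram.
Fix such a $T$ and such a diagram, and consider the powers of two $\ell$ with
\[
L^{a-1}\le\ell^{d-1}\le L^{a-1/2}.
\]
There are $\Theta(\log p)$ of them, and all are $o(L)$.
For each of them we have $(f(A_\ell)-s^*)\,|\calB_\ell|\le V_T(s^*)$, and hence $f(A_\ell)=O(L\log p)$.
The drops at consecutive scales telescope, so one of them is at most $H=CL$. We may assume $C\ge2$.

Summing Lemma~\ref{lem:stretch} over these scales gives \eqref{eq:up} for $L^{a-1/2}\le v\le2L^a$.
Substituting $p-v$ for $p$ gives the inequality of $(G_{a-1/2})$ for $v\le L^a$, and $(G_a)$ covers the remaining $v$.
After $2(d-2)$ such steps we reach $(G_1)$.
\end{proof}

We also need a bound in the opposite direction.

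\begin{lemma}\label{lem:upper}
For $0\le v\le p$ we have $Q(p+v)\le p^C\exp(Cv/L+CL^{d-2})\,Q(p)$.
\end{lemma}

\begin{proof}
Let $d=2$.
The diagrams in $O_1$ are the integer partitions, and those in $O_0$ and $O_2$ are the partitions into distinct parts, as noted in~\cite{BEH}.
By Hardy and Ramanujan~\cite{HR}, the logarithms of the numbers of such partitions of $m\ge2$ are $\pi\sqrt{2m/3}+O(\log m)$ and $\pi\sqrt{m/3}+O(\log m)$, respectively.
With Lemma~\ref{lem:diagrams} we get $\log Q(p)=\pi\sqrt{2p/3}+O(\log p)$, and the claim follows.

Let $d\ge3$ and $v_0=c_0L^{d-1}$ for a small constant $c_0$.
Suppose that $T$ is stable and $p<|T|\le p+v_0$.
By Lemma~\ref{lem:spread}, every member has an element of depth $O(L)$, so one of these elements has degree $m\ge2v_0$.
Deleting it leaves a stable co-signotope with at most $p-m/2$ members.
Together with the deleted element and its link, this determines $T$.
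By Lemmas~\ref{lem:links}(a) and~\ref{lem:lower},
\[
Q(p+v_0)-Q(p)\le p^C\max_m\,\exp\Bigl(Cm^{(d-2)/(d-1)}-\frac{\gamma m}{2L}\Bigr)Q(p)\le\exp(CL^{d-2})\,Q(p).
\]
Iterating this $\lceil v/v_0\rceil$ times proves the lemma.
\end{proof}

Together, the two growth bounds show that a typical stable co-signotope has side length of order $L\log p$.
The upper bound is Lemma~\ref{lem:tail} with $a=1$. The lower bound is as follows.

\begin{lemma}\label{lem:axis}
There is $\eps=\eps(d)>0$ such that all but a fraction $\exp(-cL^{d-3/2})$ of $\calQ(p)$ have a diagram in which the axis has height greater than $\eps L\log p$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:fat}(c), it suffices to count the $T$ with a $\lfloor\eta_0L\rfloor$-fat diagram in which the axis has height at most $\eps L\log p$.
All heights in this diagram are then at most $\eps L\log p$.
There are $\Theta(\log p)$ powers of two $\ell$ with $L^{d-3/2}\le\ell^{d-1}\le L^{d-5/4}$, and all are $o(L)$.
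At one of these scales the drop is at most $H=C\eps L$.
By Lemma~\ref{lem:stretch} with $v=H\ell^{d-1}$ and Lemma~\ref{lem:upper}, the scale $\ell$ accounts for at most
\[
p^C\exp\bigl(-c\ell^{d-1}+C\eps\ell^{d-1}+CL^{d-2}\bigr)Q(p)
\]
co-signotopes.
The constants do not depend on $\eps$.
For small $\eps$, the sum over all scales is at most $\exp(-cL^{d-3/2})Q(p)$.
\end{proof}

\section{Co-signotopes without an unused element}\label{sec:nogap}

A co-signotope that uses every element need not be a union of diagrams.
We show that it becomes one after thinning and a small repair, and that thinning saves more than the repair costs.

\begin{lemma}\label{lem:nogap}
There is $K=K(d)$ such that, for $n\ge KL\log p$, at most $e^{-cn/L}Q(p)$ co-signotopes in $\bar\calS_{\le p}(n,d)$ have no unused element.
\end{lemma}

\begin{proof}
We choose a small $\eta$, a large integer $R$, a small $\eps$, and a large $K$, in this order.
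The implied constants below do not depend on these four.
Let $T\in\bar\calS_{\le p}(n,d)$ have no unused element.
Then $n\le dp$, so a line and its signs can be specified in $p^{O(1)}$ ways.

\smallskip\noindent\textbf{Step 1: Thinning.}
For large $K$ we have $s_\eps\le n/R$.
By Observation~\ref{ob:slow}, there is an $\eps$-slow $s\le n/R$. Put
\[
u=V_T(s)\ge n/2\qquad\text{and}\qquad\mu=u/n\ge1/2.
\]
By averaging over the multiples of $d$ in $[n/4,n/3]$, there is $s'$ in this interval with $D_T(s')=O(\mu)$.
Let $W$ be the set of elements of depth greater than $s'$, so that $|W|\ge n/3$.
Choose a residue class modulo $R$ whose elements of depth greater than $s$ have total degree at most $u/R$.
Let $X$ consist of the elements of depth at most $s$ and the elements of this class outside $W$.
With $T'=T|X$, we have
\[
|X|\le4n/R\qquad\text{and}\qquad|T'|\le p-u/(2d).
\]

Apply Lemma~\ref{lem:thin} twice: first to the subset $[n]\setminus W$ of $[n]$, and then to the subset $X$ of $[n]\setminus W$.
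It shows that, given $s$, $s'$, $u$, and the residue class, each $T'$ comes from at most
\begin{equation}\label{eq:cost1}
(dn)^{O(\mu)}(2dR)^{\eps u/L}=p^{O(\mu)}(2dR)^{\eps u/L}
\end{equation}
co-signotopes $T$.

Number the elements of $X$ before $W$ as $1,2,\dots$ from the left, and those after $W$ as $-1,-2,\dots$ from the right.
This makes $X$ a subset of $\Omega$, and from now on depth refers to $\Omega$.
For large $K$, each side of $X$ has at least $L$ elements. Put $\ell=\lfloor\eta L\rfloor$.

\smallskip\noindent\textbf{Step 2: Repair.}
Let $Z$ be a $d$-subset of $W$.
For $1\le k\le d$, a $(d-k)$-subset $Y$ of $X$ is a \emph{witness} if $Y\cup Z'\in T$ for some $k$-subset $Z'$ of $Z$.
At most $u$ members of $T$ meet $W$, and a random $Z$ contains a given $k$-subset of $W$ with probability $O(n^{-k})$.
So we can fix $Z$ such that, for all $k$, there are $O(u/n^k)$ witnesses of size $d-k$.

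A $d$-subset of $X$ is \emph{bad} if it contains a witness.
Summing over $k$ gives three estimates:
\begin{enumerate}[label=(\roman*)]
\item there are $O(u/R)$ bad sets;
\item there are $O(\mu\ell)$ bad sets in the $\ell$-cubes;
\item there are $O(\mu)$ witnesses, and the bad sets can be covered by $O(\mu)$ lines.
\end{enumerate}

Let $T^*$ be the union of $T'$ and the family of bad sets.
We claim that each $F_j:=T^*\cap O_j$ is a diagram.
Let $B\in T^*$, and let $B'=B-b+b'$ be obtained from $B$ by lowering.
If $B-b$ contains a witness, then $B'$ is bad.
Otherwise there are $Y\subseteq B$ with $b\in Y$ and $Z'\subseteq Z$ with $Y\cup Z'\in T$; here $Y=B$ and $Z'=\emptyset$ if $B\in T'$.
Choose $z\in Z\setminus Z'$.
The line $(Y-b)\cup Z'$ is $+$ at $b$, and $b$ lies between $b'$ and $z$.
So it is $+$ at $b'$ or at $z$.
In the first case, $B'\in T'$ or $Y-b+b'$ is a witness.
In the second case, $Y-b$ is a witness.
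In either case $B'\in T^*$, which proves the claim.

By (i), we have $|T^*|\le p-u/(3d)$ for large $R$.
By (iii), each $T^*$ comes from at most $p^{O(\mu)}$ families $T'$, since it suffices to list $O(\mu)$ lines and the signs of $T'$ on them.

\smallskip\noindent\textbf{Step 3: Diagrams next to a fat diagram.}
The family $T^*$ may meet consecutive orthants.
We show that if $F_i$ is $\ell$-fat and $|j-i|=1$, then $F_j$ is cheap to describe.
By symmetry, assume $j=i+1$.
For $k\ge1$, call a $(d-k)$-subset of $X$ \emph{heavy} if it is contained in at least $c_1\ell^k$ bad sets of the $\ell$-cubes, where $c_1=c_1(d)$ is small.
By (ii), there are $O(\mu\ell^{1-k})$ heavy sets of size $d-k$.

We claim that every $B\in F_j$ that is not bad contains a heavy set.
Let $Y$ be the set of elements of $B$ of depth at most $\ell$, and let $k=d-|Y|\ge0$.
Let $\calZ$ be the family of sets in the $\ell$-cube of $O_j$ that contain $Y$.
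They arise from $B$ by lowering, so $\calZ\subseteq F_j$. Also $|\calZ|\ge c\ell^k$.
If at least half of them are bad, then $k\ge1$ and $Y$ is heavy.

Otherwise, consider the sets $B'\in\calZ$ that are not bad. They belong to $T'$.
Choose a left element $b$ of each $B'$. If $Y$ has a left element, choose the same $b\in Y$ for all $B'$.
Let $b'\notin B'$ be a right element of depth at most $\ell$.
Then $B'-b+b'$ lies in the $\ell$-cube of $O_i$, and hence in $T^*$.
If it were in $T'$, the line $B'-b$ would be $+$ at $b$ and at $b'$, and so at the elements of $Z$.
Then $B'-b$ would be a witness, although $B'$ is not bad.
Hence $B'-b+b'$ is bad.

There are at least $c\ell^{k+1}$ pairs $(B',b')$.
If $Y$ has a left element, each bad set arises from at most $d$ pairs, and $Y-b$ is heavy.
If $Y$ has none, then $k\ge1$, each bad set arises from at most $d\ell$ pairs, and $Y$ is heavy.
This proves the claim.

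Consequently, $F_j$ is determined by the witnesses, the heavy sets $Y$, and their links $F_j/Y$.
The witnesses, the heavy sets, and the sizes $m_Y=|F_j/Y|$ can be listed in $p^{O(\mu)}$ ways.
By Lemma~\ref{lem:diagrams}, $F_j$ is a co-signotope.
So for $|Y|=d-k$, Lemma~\ref{lem:links}(a) bounds the number of possible links of size $m_Y$ by
\[
\exp\bigl(Cm_Y^{(k-1)/k}\bigr)\le\exp\bigl(\eps m_Y/L+C_\eps L^{k-1}\bigr),
\]
where $C_\eps$ depends only on $d$ and $\eps$.
We have $\sum_Ym_Y\le2^d|F_j|$.
Since $p$ is large, the terms $C_\eps L^{k-1}$ sum to $O(C_\eps\eta^{1-d}\mu)\le\mu\log p$.
Thus, given its size, $F_j$ has at most
\begin{equation}\label{eq:cost2}
p^{O(\mu)}\exp\bigl(2^d\eps|F_j|/L\bigr)
\end{equation}
possibilities.

\smallskip\noindent\textbf{Step 4: Counting.}
Let $I$ be a maximal set of indices of $\ell$-fat diagrams $F_i$ that contains no two consecutive indices.
Let $J$ be the set of indices adjacent to an index in $I$, and let $J'$ be the set of all remaining indices.
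Put $u'=\sum_{j\in J}|F_j|$ and $v=u/(3d)+u'$.
By Lemma~\ref{lem:diagrams}, the family $T^\circ=\bigcup_{i\in I}F_i$ lies in $\calQ(p-v)$.

We claim that, given $I$ and $v$, the family $T^\circ$ and the diagrams $F_j$ with $j\in J'$ together have at most
\begin{equation}\label{eq:cost3}
p^Ce^{-\gamma v/(2L)}Q(p)
\end{equation}
possibilities.
If $J'=\emptyset$, this is Lemma~\ref{lem:lower}.
Otherwise, fix $j\in J'$ and a small constant $\theta>0$.
Adding any diagram of $O_j$ with at most $\theta p$ members to $T^\circ$ gives a stable co-signotope, from which both parts can be read off.
By Corollary~\ref{cor:fat}(a) and Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the number of possible $T^\circ$ is at most
\begin{multline*}
\exp\bigl(-c\theta^{(d-1)/d}L^{d-1}\bigr)\,Q(p+\theta p-v)\\
\le p^C\exp\Bigl(\bigl(C\theta-c\theta^{(d-1)/d}\bigr)L^{d-1}+CL^{d-2}-\frac{\gamma v}{2L}\Bigr)Q(p).
\end{multline*}
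Fix $\theta$ so that the coefficient of $L^{d-1}$ is negative.
By the maximality of $I$, the diagrams with index in $J'$ are not $\ell$-fat.
By Corollary~\ref{cor:fat}(b), they have at most $\exp(C\eta^{1/d}L^{d-1})$ possibilities.
For small $\eta$, this proves \eqref{eq:cost3}.

Now fix $s$, $s'$, $u$, the residue class, $I$, and the sizes $|F_j|$.
There are $p^{O(1)}$ ways to do so.
By \eqref{eq:cost1}, \eqref{eq:cost2}, \eqref{eq:cost3}, and the end of Step~2, the number of $T$ with these parameters is at most
\[
p^{O(\mu)}\exp\Bigl(\frac{\eps u\log(2dR)+2^d\eps u'}{L}-\frac{\gamma}{2L}\Bigl(\frac{u}{3d}+u'\Bigr)\Bigr)Q(p).
\]
Since $n\ge KL\log p$, we have $p^{O(\mu)}=\exp(O(u/(KL)))$.
For small $\eps$ and large $K$, the bound is at most $\exp(-\gamma u/(12dL))Q(p)$.
As $u\ge n/2$, summing over the parameters proves the lemma for large $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

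For part (b) we need one more fact.
The \emph{principal ideal} of an element of a poset is the set of elements less than or equal to it.

\begin{lemma}\label{lem:chain}
If $r=n-d\ge d+2$, then no principal ideal of $B(n,r)$ is a chain with $r+2$ elements.
\end{lemma}

\begin{proof}
First let $T$ be a stable co-signotope whose principal ideal is a chain.
By Lemma~\ref{lem:diagrams}, $T$ is a single, totally ordered diagram.
It contains at most one of the upper covers of the minimum of its orthant, so its members differ from the minimum on one side only, say the left.
Subtracting $(1,\dots,i)$ from their sorted left elements identifies them with an order ideal of Young's lattice whose partitions have at most $d$ parts.
This ideal does not contain both $(2)$ and $(1,1)$, so it consists only of rows or only of columns.
Hence, if $|T|>d+1$, then $T$ is an initial segment of an axis, up to reflection.

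Suppose now that $\emptyset=T_0\subset\dots\subset T_{r+1}$ is a principal ideal of co-signotopes on $[n]$, and let $B_k$ be the member added in step $k$.
The sets $B_k$ and $B_{k+1}$ lie on a common line, since otherwise $T_{k-1}\cup\{B_{k+1}\}$ would be a further co-signotope below $T_{k+1}$.
Hence $T_r$ uses at most $d+r-1<n$ elements.
By Lemma~\ref{lem:embed} and the previous paragraph, we may assume that
\[
T_r=\{A+x: i\le x<t\},\qquad\text{where } t=i+r\text{ and } A=[n]\setminus\{i,\dots,t\}.
\]
In particular $B_r=A+(t-1)$.
If $t\notin B_{r+1}$, the same argument shows that the $r+1$ members of $T_{r+1}$ lie on one line.
They then use all $n$ elements, a contradiction.
So $B_{r+1}=B_r-y+t$ for some $y\in B_r$. We consider three cases.

If $y=t-1$, then $T_{r+1}$ is the whole line $A$. Removing $A+i$ gives a second co-signotope one step below $T_{r+1}$.
If $y<i$, then the line $B_r-y$ has the signs $+,-,+$ at $y,t-2,t$.
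If $y>t$, then the line $A-y+t$ has the signs $-,+,-$ at $t-2,t-1,y$.
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take the order ideal $\calI(n,p)$ of $\bar\calS_{\le p}(n,d)$, and the order ideal of $\bar\calS_{\le p}(\tn,d)$ formed by the co-signotopes that use fewer than $n$ elements.
By Lemma~\ref{lem:embed}, both are isomorphic to $\{T\in\calQ(p):T\text{ has span less than }n\}$.
If $dp<n$, they are the whole posets.
So we may assume that $p$ is large.
By choosing $c$ small, we may also assume that $\tn\ge n\ge KL\log p$ for as large a constant $K$ as we wish.

By Lemma~\ref{lem:lower}, Lemma~\ref{lem:tail} applies with $a=1$.
Every $T\in\calQ(p)$ of span at least $n$ satisfies $V_T(s^*)\ge n-2s^*\ge n/2$.
Hence
\begin{equation}\label{eq:span}
|\{T\in\calQ(p):T\text{ has span at least }n\}|\le e^{-cn/L}Q(p).
\end{equation}
So both ideals have at least $(1-e^{-cn/L})Q(p)$ elements.
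A co-signotope outside these ideals either has no unused element or is counted in \eqref{eq:span}.
By Lemma~\ref{lem:nogap} for $n$ and for $\tn$, each ideal misses at most $2e^{-cn/L}Q(p)$ elements of its poset.
This proves (a) after decreasing $c$.

(b) Since $p\le\tr$, the theorem of~\cite{BEH} gives $\calS_{\le p}(\tn,\tr)\cong\calQ(p)$.
For large $C$, the assumption on $p$ implies $\eps L\log p\ge r+d$, with $\eps$ as in Lemma~\ref{lem:axis}.
By that lemma, all but a fraction $\exp(-cL^{d-3/2})\le\exp(-cp^{1/4})$ of the $T\in\calQ(p)$ contain the first $r+1$ sets on some axis.
These $r+1$ sets form a stable co-signotope below $T$ whose principal ideal is a chain with $r+2$ elements.
An isomorphism between order ideals preserves principal ideals.
By Lemma~\ref{lem:chain}, no such $T$ lies in an order ideal that is isomorphic to an order ideal of $B(n,r)$.
\end{proof}

\section{Plus count}\label{sec:count}

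We first note that $P_{d,p}$ is nondecreasing in $p$.
Indeed, in a nonempty stable co-signotope we can add the next set on the axis of the first nonempty diagram, and this map is injective.
Hence, for integers $p\ge1$,
\begin{equation}\label{eq:PQ}
P_{d,p}\le Q(p)\le(p+1)P_{d,p}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
If $dp<n$, then $|\calS_p(n,r)|=P_{d,p}$.
Otherwise, for small $c$, we may again assume that $p$ is large and that $n\ge KL\log p$ for a large constant $K$.
The isomorphism of Lemma~\ref{lem:embed} preserves the number of members.
By Lemma~\ref{lem:nogap}, \eqref{eq:span}, and \eqref{eq:PQ}, the numbers $|\calS_p(n,r)|$ and $P_{d,p}$ differ by at most $(p+1)e^{-cn/L}P_{d,p}$.
For large $K$, the factor $p+1$ is absorbed by halving $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The upper bound in the first statement is Lemma~\ref{lem:links}(a), summed over $m\le p$.
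For the lower bound we may assume that $p$ is large.
The diagrams in $O_d$ constructed for Corollary~\ref{cor:fat}(a) use only the elements $1,\dots,\lfloor L\rfloor$.
As $L\le n$, they are co-signotopes on $[n]$.

For the second statement, fix $0<\eta\le1/2$ and put $\ell=\lfloor\eta L\rfloor$ and $s=\lceil C\eta^{1-d}L\rceil$.
Since $L=o(n)$, we eventually have $n>2s$.
Let $N\ge n$ and $T\in\bar\calS_{\le p}(N,d)$, and let $T^-$ be the restriction of $T$ to the elements of depth greater than $\ell$.
If $C$ is large, then by Lemma~\ref{lem:spread} no element of depth greater than $s$ is used in $T^-$.
So $T^-$ corresponds to a stable co-signotope of span at most $2s<n$.

The family $T$ is determined by $T^-$ and the links of the $2\ell$ outer elements.
Lemmas~\ref{lem:embed} and~\ref{lem:links}(b) therefore give
\[
|\calI(n,p)|\le|\bar\calS_{\le p}(N,d)|\le|\calI(n,p)|\exp\bigl(C\eta^{1/d}L^{d-1}\bigr).
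\]
Use this for $N=n$ and for some $N>\max\{n,dp\}$.
It shows that $\log|\calS_{\le p}(n,r)|$ and $\log Q(p)$ differ by at most $C\eta^{1/d}L^{d-1}$.
As $\eta$ is arbitrary and $\log Q(p)\ge cL^{d-1}$, the claim follows from \eqref{eq:PQ}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} locates the threshold only up to a constant factor.
We do not know whether the transition takes place at $p=(\kappa_d+o(1))(r/\log r)^d$ for a single constant $\kappa_d$.

Part (b) of the theorem concerns the order.
It does not exclude that $|\calS_p(n,r)|$ and $P_{d,p}$ remain asymptotically equal beyond the threshold for some other reason.
We expect their ratio to tend to zero for $p\ge C(r/\log r)^d$, but we have not proved this.
A natural first step would be to decide whether $|\calS_p(n,r)|\le P_{d,p}$ holds for all $n$ and $p$.

\end{document}
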